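# Ising-like Triangular Antiferromagnets near Saturation: An Exact Ground State

Claude

*Autonomous unpublished manuscript*

## Abstract

In this article we find the ground state, in a range of fields below saturation, of spin-½ XXZ chains coupled on a triangular lattice by antiferromagnetic Ising exchange. This is the standard model of CsCoCl₃. For all values of the couplings, the reversed spins collect on one of the three sublattices of chains. These chains are exactly in their Bethe-ansatz ground state, and the others are fully polarized. The state has three-sublattice long-range order. Its magnetization deficit is exactly one third of that of an isolated chain, so the jump found in the Ising limit becomes a square-root approach to saturation. We also determine the width of the phase up to a universal factor.

## I. Introduction

Antiferromagnetic bonds around a triangle cannot all be satisfied, and the conflict is sharpest when the spins are confined to one axis. The cobalt halides of type ABX₃ come close to this situation. They consist of spin-½ chains with a weak transverse exchange, arranged on a triangular lattice. Their properties were reviewed by Collins and Petrenko [1].

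The account of the magnetization process in that review (see also Hori *et al.* [2]) leaves out the transverse exchange. It gives two jumps, the upper one leading from one third of the saturation moment to the full moment. The review points out that the measured curves are rounded in a way that this argument does not explain.

Restoring the transverse exchange gives a frustrated three-dimensional quantum problem. The single chain was solved by Yang and Yang [3], and the high-field Hamiltonian of CsCoCl₃ was re-examined by Shiba *et al.* [4]. Arrays of chains coupled only through their densities have been studied by bosonization, which gives sliding Luttinger liquids and density waves [5,6]. For two such chains, Takayoshi *et al.* [7] found a spontaneous population imbalance only when the interaction within a chain is attractive. Here that interaction is repulsive.

Exact product states near saturation are known where a flat band localizes the magnons [8], but the magnons in our problem disperse. Rigorous work on dilute one-dimensional gases [9] gives asymptotic expansions of the energy. We know of no earlier exact determination of a partly polarized ground state of the coupled chains.

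Section II states the result. Sections III and IV give estimates for one chain and for three chains, and Section V uses them to identify the ground state. Section VI treats the magnetization and the width of the phase. Section VII presents conclusions.

## II. Ising-like antiferromagnet in a magnetic field

The Hamiltonian is

$$
\hat{\mathcal H}=2J\sum_{\langle ij\rangle}^{\rm chains}\left[S_i^zS_j^z+\epsilon\,(S_i^xS_j^x+S_i^yS_j^y)\right]+2J'\sum_{\langle ij\rangle}^{\rm planes}S_i^zS_j^z-h\sum_iS_i^z, \tag{1}
$$

with $J,J',\epsilon>0$ and $h=g_\parallel\mu_BH$. Each bond is counted once, so at $\epsilon=0$ the jumps lie at $h=2J$ and $h=2J+6J'$, as in [1]. There are $\mathcal N$ chains on a periodic triangular lattice whose sides are multiples of 3 and at least 6. Each chain is a ring of $L$ sites, with $L$ a multiple of 6.

For $h<h_s$ define

$$
h_s=2J(1+\epsilon)+6J',\qquad h_0=\min\Big\{\epsilon J,\ \frac{J'^2}{\epsilon J}\Big\},\qquad k=\Big(\frac{h_s-h}{\epsilon J}\Big)^{1/2}.
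$$

In a *sublattice state*, every chain of one sublattice is in a ground state of the isolated chain in the field $h-6J'$, and all other spins point up.

**Theorem.** There is a number $c_0>0$, independent of all parameters and sizes, such that the following hold for $h<h_s$ and $L\ge16/k$.

1. If $h_s-h\le c_0h_0$, the ground space of (1) is spanned by the sublattice states.
2. In this range the magnetization per site is $m=\frac12-\frac13\rho$, where $\rho$ is the density of reversed spins of the isolated chain. For $L\to\infty$,
$$
m=\frac12-\frac1{3\pi}\Big(\frac{h_s-h}{\epsilon J}\Big)^{1/2}+O(k^{3/2}). \tag{2}
$$
The Fourier component of $S^z$ at $(\frac13\,\frac13\,0)$ has modulus $\rho/3$ per site.
3. If $h_s-h>36h_0$, no sublattice state is a ground state.

It is easy to see that sublattice states are eigenstates. The difficulty is to exclude every other distribution of the reversed spins, with no error term, although the chains are gapless.

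### Reversed spins as particles

Rotate alternate layers through $\pi$ about $z$, regard reversed spins as hard-core bosons, and measure energy from the polarized state in units of $\epsilon J$. Particles hop only along their own chain, so the number on each chain is conserved.

Label the particles $p=1,\dots,N$ and let $z_p\in\mathbb Z_L$ be their layers. Wave functions are real and vanish when two particles of one chain coincide. With $\nabla_p\Phi(\mathbf z)=\Phi(\mathbf z+e_p)-\Phi(\mathbf z)$, the energy is

$$
Q(\Phi)=\sum_p\|\nabla_p\Phi\|^2+\langle\Phi,W\Phi\rangle-k^2N\|\Phi\|^2 . \tag{3}
$$

The potential $W$ contributes $v=2/\epsilon$ for each pair on adjacent sites of one chain. It contributes $u=2J'/(\epsilon J)$ for each pair in the same layer on neighbouring chains. We write $Q_0$ for (3) with $u=0$. For $h\ge h_s$ the last term would be non-negative, so $h_s$ is the saturation field.

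By the Perron–Frobenius theorem, each set of particle numbers has a unique bosonic ground state. It is positive on all allowed configurations and invariant under translation along the chains. It also minimizes (3) among functions with no permutation symmetry.

Put $a=\lceil1/u\rceil$. The hypothesis of statement 1 gives

$$
ka\le2\sqrt{c_0},\qquad k^2\le c_0u/2. \tag{4}
$$

In Sections III–V we assume (4), with $c_0$ small, and $L\ge16/k$. The letters $c$ and $C$ denote positive universal constants, independent of $c_0$, which may change from line to line.

## III. The case of a single chain

Let $K(n,L)$ be the lowest energy of $n$ particles on one ring at $k=0$, and let

$$
E_0=\min_n\,[K(n,L)-k^2n].
$$

For $n\ge2$, a translation-invariant function with a fixed cyclic order depends only on the gaps $g_i=z_{i+1}-z_i$, which sum to $L$. Thus $K(n,L)$ is the minimum of

$$
\sum_{\mathbf g}\Big\{\sum_i[\psi(\mathbf g+e_{i-1}-e_i)-\psi(\mathbf g)]^2+v\,\#\{i:g_i=1\}\,\psi(\mathbf g)^2\Big\} \tag{5}
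$$

over normalized $\psi$ that vanish unless every $g_i\ge1$.

At $v=0$ the minimum is the free-fermion energy

$$
K_F(n,L)=\sum_j4\sin^2(\pi j/L),\qquad j=-\tfrac{n-1}2,\dots,\tfrac{n-1}2 .
$$

Adding one site to every gap removes the $v$ term. Hence, for $n\ge2$,

$$
\frac{n^3}{L^2}\le K_F(n,L)\le K(n,L)\le K_F(n,L-n)\le\frac{4n^3}{(L-n)^2}, \tag{6}
$$

where the upper bounds require $L\ge2n$.

**Lemma 1.** For $n\ge2$, $K(n,L)$ is a convex function of the integer $L\ge n$.

*Proof.* We use the discrete Prékopa–Leindler inequality of Klartag and Lehec, in the form of Ref. [10], Theorem 1.2. If non-negative functions on $\mathbb Z^d$ satisfy

$$
f_1(\mathbf z)f_2(\mathbf z')\le f_3\big(\lfloor\tfrac{\mathbf z+\mathbf z'}2\rfloor\big)\,f_4\big(\lceil\tfrac{\mathbf z+\mathbf z'}2\rceil\big)
$$

for all $\mathbf z,\mathbf z'$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.

Fix a small $\tau>0$. Let $\Omega(g)$ equal $0$, $e^{-\tau v}$ and $1$ for $g\le0$, $g=1$ and $g\ge2$ respectively. Let $\Pi(0)=1-2\tau$ and $\Pi(\pm1)=\tau$, with $\Pi=0$ otherwise. Both functions are log-concave. Give integer paths $z_i(t)$, with $0\le t\le T$ and $z_1(0)=0$, the weight

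$$
P_L=\prod_{i,t}\Omega(g_i(t))\prod_{i,\,t<T}\Pi\big(z_i(t+1)-z_i(t)\big),\qquad g_n=z_1+L-z_n .
$$

Consider any one factor. Its arguments in $P_L(\lfloor\frac{\mathbf z+\mathbf z'}2\rfloor)$ and $P_L(\lceil\frac{\mathbf z+\mathbf z'}2\rceil)$ differ by at most one. They have the same sum as its arguments in $P_{L-1}(\mathbf z)$ and $P_{L+1}(\mathbf z')$. Log-concavity therefore gives the hypothesis of the inequality, and $\sum P_{L-1}\sum P_{L+1}\le(\sum P_L)^2$.

As $T\to\infty$, $(\sum P_L)^{1/T}$ tends to the largest eigenvalue of a symmetric non-negative transfer matrix on the gaps. This matrix is $1-\tau\mathsf K+O(\tau^2)$, where $\mathsf K$ is the operator of (5). Letting $\tau\to0$ gives $K(n,L-1)+K(n,L+1)\ge2K(n,L)$. ∎

Convexity shows that shortening a ring costs energy at a definite rate.

**Lemma 2.** For $n\le L'\le L$,

$$
K(n,L')-k^2n\ \ge\ E_0+c\,k^3(L-L'). \tag{7}
$$

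*Proof.* Taking $\lfloor kL/4\rfloor$ particles in (6) gives $E_0\le-k^3L/8$. If $n\le kL/16$, the left side of (7) is at least $-k^3L/16$, which suffices. Otherwise $n\ge2$, and Lemma 1 and (6) give

$$
K(n,L')-K(n,L)\ge(L-L')\,\frac{K(n,L)-K(n,4L)}{3L}\ge\frac5{27}\Big(\frac nL\Big)^3(L-L'),
$$

with $n/L>k/16$. ∎

## IV. The case of three chains

Call the chain on which a particle lies its *colour*. For a given set of chains, list their particles in order around the ring. Particles in the same layer are listed according to a fixed ordering of all the chains. A *colour change* is a consecutive pair of unlike colours in this cyclic list. Removing a particle never raises the number of changes, and lowers it by at most two. The distance between two particles will mean the distance between their layers around the ring.

The next lemma merges the three chains of a triangle $\triangle$ into one shorter chain. Its first step is a form of IMS localization [11].

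**Lemma 3.** Let $\phi\ge0$ be a normalized, translation-invariant wave function on the chains of $\triangle$, and let $r\le1/k$ be a positive integer. Let $\Gamma_\triangle$ be the mean number of colour changes, and $M_\triangle$ the mean number of ordered unlike pairs at distance at most $3r$. Then

$$
Q_0(\phi)\ge E_0+c\,k^3r\,\Gamma_\triangle-C\,M_\triangle/r^2 . \tag{8}
$$

*Proof.* Give each unlike pair an angle $\vartheta$. It equals $\pi/2$ at distances up to $2r$, equals $0$ at distances from $3r$ onwards, and is linear in between. For each set $\xi$ of unlike pairs put

$$
\phi_\xi=\phi\prod_{\text{pairs in }\xi}\sin\vartheta\prod_{\text{pairs not in }\xi}\cos\vartheta .
$$

Then $\sum_\xi\phi_\xi^2=\phi^2$, and

$$
\sum_\xi\phi_\xi(\mathbf z)\phi_\xi(\mathbf z+e_p)=\phi(\mathbf z)\phi(\mathbf z+e_p)\prod_q\cos(\nabla_p\vartheta_{pq}).
$$

We have $1-\prod\cos\theta\le\frac12\sum\theta^2$. Also $|\nabla_p\vartheta_{pq}|\le\pi/2r$, and it vanishes unless the distance is at most $3r$ both before and after the move. Therefore

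$$
\sum_\xi Q_0(\phi_\xi)\le Q_0(\phi)+\frac{\pi^2}{4r^2}M_\triangle .
$$

Now delete every particle that belongs to a pair in $\xi$, and let $n_\xi$ be the number deleted. Under the probability distribution $\phi_\xi(\mathbf z)^2$, the mean of $n_\xi$ is at most $M_\triangle$.

Let $\psi_\xi^2$ be the sum of $\phi_\xi^2$ over the deleted coordinates. The triangle inequality gives $\|\nabla_p\psi_\xi\|\le\|\nabla_p\phi_\xi\|$ for each survivor $p$. The kinetic and potential terms that involve deleted particles are non-negative. Hence

$$
Q_0(\phi_\xi)\ge Q_0(\psi_\xi)-k^2n_\xi\|\phi_\xi\|^2 .
$$

On the support of $\psi_\xi$, unlike survivors are more than $2r$ apart. No hop within the support can change their cyclic order, so $Q_0(\psi_\xi)$ is a sum over cyclic orders.

Take an order with $\gamma$ colour changes. If $\gamma=0$, its energy per unit norm is at least $E_0$. If $\gamma>0$, write the function in terms of the gaps and subtract $r$ from each gap at a colour change. These gaps remain at least 2, so the form (5) is unchanged. We obtain a trial function for a single ring of length $L-r\gamma$. By Lemma 2, its energy per unit norm is at least $E_0+ck^3r\gamma$.

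The mean of $\gamma$ is at least $\Gamma_\triangle-2M_\triangle$. Collecting terms and using $kr\le1$ gives (8). ∎

## V. The stacked triangular lattice

Let $E$ be the lowest energy over all particle numbers. Let $\Psi$ be the normalized positive ground state in a sector that attains $E$. We suppose that two neighbouring chains are both occupied in this sector, and derive a contradiction.

### A. Decomposition into triangles

We divide the energy among triangles, in the manner of Anderson's cluster bound [12], but keep the remainder. For each elementary triangle, let $\phi_\triangle^2$ be the marginal of $\Psi^2$ on the particles of its three chains. Put

$$
\mathcal L=\sum_\triangle\sum_{p\in\triangle}\big(\|\nabla_p\Psi\|^2-\|\nabla_p\phi_\triangle\|^2\big)\ge0 .
$$

This is a lattice version of the loss of Fisher information on taking marginals [13].

Every chain lies in six of the $2\mathcal N$ triangles, so

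$$
6E\ge6Q_0(\Psi)=\sum_\triangle Q_0(\phi_\triangle)+\mathcal L .
$$

A sublattice state gives $6E\le2\mathcal NE_0$. Let $\Gamma=\sum_\triangle\Gamma_\triangle$, and let $M(r)$ be the mean number of ordered pairs on neighbouring chains at distance at most $r$. Lemma 3 then yields

$$
\mathcal L+c\,k^3r\,\Gamma\le C\,M(3r)/r^2\qquad(1\le r\le1/k). \tag{9}
$$

The rest of the argument shows that $\mathcal L$ is too large for (9) to hold. This is where the chains surrounding each triangle enter.

### B. The pair correlation

Let $w(x)^2$ be the mean number of ordered pairs $(p,q)$ on neighbouring chains with $z_p-z_q=x$ modulo $L$. The function $w$ is even, and it is positive by our supposition. We derive an inequality for it of the type introduced by M. and T. Hoffmann-Ostenhof [14].

Let $f(z,z')$ be the vector with components $\Psi(z_p=z,z_q=z',\omega)$. These are indexed by such ordered pairs $(p,q)$ and by the positions $\omega$ of all other particles. With $x=z-z'$ we have $\|f\|^2=w(x)^2/L$. Put $\hat f=f/\|f\|$ and

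$$
D(x)=\tfrac12w(x)w(x+1)\big[\|\hat f(z+1,z')-\hat f(z,z')\|^2+\|\hat f(z,z'-1)-\hat f(z,z')\|^2\big].
$$

Each of the two norms depends only on $x$.

Multiply the eigenvalue equation by $\Psi$ and sum over $\omega$ at fixed $z_p,z_q$. The other $N-2$ particles have energy at least $E$, because $E$ is the minimum over all sectors. Their interaction with $p$ and $q$ is non-negative. Summing over pairs, we find

$$
(4+u\delta_{x0}-2k^2)\,w(x)^2\le2w(x)[w(x+1)+w(x-1)]-D(x)-D(x-1). \tag{10}
$$

For $x\ge0$ define

$$
s(x)=w(x+1)-w(x),\qquad \sigma(x)=s(x)+k^2\sum_{y=1}^xw(y).
$$

At $x=0$, (10) and (4) give $s(0)\ge uw(0)/8$. Hence $\sigma(0)>0$ and $w(0)\le8a\,\sigma(0)$. For $x\ge1$, (10) gives

$$
\sigma(x)-\sigma(x-1)\ge\frac{D(x)}{2w(x)}\ge0 . \tag{11}
$$

Thus $\sigma$ is non-decreasing, and since $s\le\sigma$ we have $w(x)\le(8a+x)\sigma(x)$.

Put $R=\lfloor1/2k\rfloor$, which exceeds $8a$ by (4). For $0\le x\le R$ we have $\sigma-s\le k^2x(8a+x)\sigma\le\sigma/2$. In this range, therefore,

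$$
\tfrac12\sigma(x)\le s(x)\le\sigma(x),\qquad w(x)\le(8a+x)\,\sigma(x). \tag{12}
$$

Summing $w^2$, and writing $R'=\lfloor R/2\rfloor$, gives

$$
M(r)\le12\,r^3\sigma(r)^2\quad(8a\le r\le R),\qquad M(R)\ge c\,k^{-3}\sigma(R')^2 . \tag{13}
$$

### C. Close pairs and colour changes

**Lemma 4.** $M(R)\le C\,\Gamma$.

*Proof.* Fix $p,q$ on neighbouring chains, and let $F=e^{-kd}$, where $d$ is their distance. The eigenvalue equation gives

$$
Q(F\Psi)-E\|F\Psi\|^2=\sum_{p'=p,q}\sum_{\mathbf z}(\nabla_{p'}F)^2\,\Psi(\mathbf z)\Psi(\mathbf z+e_{p'})\le4k^2\|F\Psi\|^2 .
$$

Here we used $(\nabla_{p'}F)^2\le2k^2F(\mathbf z)F(\mathbf z+e_{p'})$ and the Schwarz inequality. The other particles again have energy at least $E$, so

$$
\|\nabla_p(F\Psi)\|^2+\|\nabla_q(F\Psi)\|^2\le6k^2\|F\Psi\|^2 . \tag{14}
$$

Call a particle *crowded* if its two adjacent gaps on its own chain have total length $\ell<1/2k$. A particle alone on its chain is not crowded.

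As a function of $z_p$, $F\Psi$ vanishes at the other particles of the same chain. The lowest Dirichlet eigenvalue on an interval of length $\ell$ is $4\sin^2(\pi/2\ell)\ge4/\ell^2$. For a crowded particle this exceeds $16k^2$. By (14), configurations in which $p$ or $q$ is crowded carry at most $3/8$ of $\|F\Psi\|^2$.

Now fix a configuration of two neighbouring chains. The shorter arc between any unlike pair contains a colour change of these two chains. If its first member is in layer $z_*$, then $d$ is the sum of the distances of $p$ and $q$ from $z_*$.

An arc shorter than $1/2k$ holds at most two uncrowded particles of one chain, since the middle one of three would be crowded. So $\sum_pe^{-2k\,\mathrm{dist}(z_p,z_*)}\le C$ over the uncrowded particles of either chain. The sum of $F^2$ over uncrowded pairs is therefore at most $C$ times the number of colour changes of the two chains. That number is at most the number of changes in a triangle containing them.

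Take means and sum over neighbouring chains. Since $F^2\ge e^{-1}$ for $d\le R$, the lemma follows. ∎

### D. The energy lost in the decomposition

Suppose that $\sigma$ is nearly constant over some range. Then $\Psi$ is nearly linear in the separation of a pair there, so its logarithmic derivative in $z_p$ depends strongly on $z_q$. A triangle that omits the chain of $q$ misses this part of the kinetic energy.

**Lemma 5.** Let $\delta=10^{-7}$. If $r$ is an integer with $8a\le r\le R/100$ and $\sigma(100r)\le(1+\delta)\sigma(r)$, then

$$
\mathcal L\ge c\,r\,\sigma(r)^2 . \tag{15}
$$

*Proof.* Write $\sigma=\sigma(r)$, and let $I$ be the set of integers in $[2r,98r)$. By (12), for $x\in I$,

$$
\sigma/2\le s(x)\le2\sigma,\qquad (x-r)\sigma/2\le w(x)\le2x\sigma .
$$

The ratio $\eta=s/w$ thus lies in $(0,\frac12]$ on $I$. Moreover,

$$
\eta\ge\frac1{12r}\ \text{ on } I_1=[2r,3r),\qquad \eta\le\frac1{24r}\ \text{ on } I_2=[97r,98r). \tag{16}
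$$

For each index $\iota=(p,q,z,\omega)$ define

$$
\alpha(x)=\Psi(z,z-x,\omega),\qquad \beta(x)=\Psi(z+1,z-x,\omega),
$$

where the first two arguments are $z_p$ and $z_q$. Put $\chi(x)=\alpha(x)/w(x)$ and $\chi^+(x)=\beta(x)/w(x+1)$, and set

$$
X_\iota=\chi(2r)^2,\qquad Y_\iota=\sum_{x\in I}\Big\{[\chi^+(x)-\chi(x)]^2+[\chi(x+1)-\chi(x)]^2\Big\}.
$$

Then $\sum_\iota X_\iota=1$. By (11),

$$
\sum_\iota Y_\iota=\sum_{x\in I}\frac{2D(x)}{w(x)w(x+1)}\le\sum_{x\in I}\frac{4[\sigma(x)-\sigma(x-1)]}{w(x+1)}\le\frac{8\delta}r .
$$

Call $\iota$ *good* if $X_\iota>0$ and $Y_\iota\le16\delta X_\iota/r$. The good indices carry at least half of $\sum X_\iota$.

Fix a good index. The Schwarz inequality gives $|\chi(x)-\chi(2r)|\le40\sqrt{\delta X_\iota}$, so

$$
\chi(x)\ge\tfrac12\sqrt{X_\iota}\quad\text{throughout } I. \tag{17}
$$

By Chebyshev's inequality, $|\chi^+-\chi|\le\sqrt{X_\iota}/400r$ at all but at most $r/2$ points of $I$. At the remaining points, the ratio $\beta/\alpha=(1+\eta)\chi^+/\chi$ is within $1/100r$ of $1+\eta$, and is at most 2. By (16), its values at such points of $I_1$ exceed those at such points of $I_2$ by at least $1/50r$.

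For any $\lambda>0$ there are consequently at least $r/2$ points at which $\beta/\alpha\le2$ and $|\lambda^2-\beta/\alpha|\ge1/100r$. At these points $(\lambda^2-\beta/\alpha)^2/\lambda^2\ge c/r^2$, as one sees by treating $\lambda^2\le4$ and $\lambda^2>4$ separately. Since $\alpha^2\ge r^2\sigma^2X_\iota/16$,

$$
\sum_{x\in I}\big[\lambda\alpha(x)-\beta(x)/\lambda\big]^2\ge c\,r\sigma^2X_\iota\qquad\text{for every }\lambda>0. \tag{18}
$$

We now relate this to $\mathcal L$. For non-zero vectors $A,B$ and $\lambda^2=\|B\|/\|A\|$,

$$
\|A-B\|^2-(\|A\|-\|B\|)^2=\|\lambda A-B/\lambda\|^2 .
$$

The left side vanishes if either vector is zero. Apply this to $\Psi(\mathbf z)$ and $\Psi(\mathbf z+e_p)$, regarded as vectors in the coordinates outside a triangle $\triangle$ containing $p$. Then

$$
\|\nabla_p\Psi\|^2-\|\nabla_p\phi_\triangle\|^2=\sum_{\mathbf z}\big[\lambda\Psi(\mathbf z)-\Psi(\mathbf z+e_p)/\lambda\big]^2 . \tag{19}
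$$

Here $\lambda$ depends only on the coordinates in $\triangle$, and terms for which either vector is zero are omitted.

For each ordered pair of neighbouring chains, choose a triangle that contains the first and not the second. Let $p$ lie on the first chain and $q$ on the second. Then $\lambda$ is independent of $z_q$, so each good index contributes a sum of the form (18) to (19).

For fixed $p$ and a fixed second chain, these sums involve disjoint sets of configurations. Indeed, if another particle $q'$ of that chain had $z_p-z_{q'}\in I$, then $\chi$ would vanish at that point, contrary to (17).

Each expression (19) is used for at most six second chains. Summing (18) over the good indices gives (15). ∎

### E. The ground state

Take $r=8a$ in (9), and put $r_0=24a$ and $\sigma_0=\sigma(r_0)$. The first inequality of (13) gives

$$
\mathcal L\le C_1r_0\sigma_0^2,\qquad k^3\Gamma\le C\sigma_0^2 . \tag{20}
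$$

The second inequality of (13), Lemma 4 and (20) then give $\sigma(R')\le C_2\sigma_0$. Both $C_1$ and $C_2$ are universal.

Choose an integer $\nu$ such that $(1+\delta)^\nu>C_2$ and $100^\nu c>C_1$, where $c$ is the constant of (15). Put $r_j=100^jr_0$. By (4), we can fix $c_0$ so small that $r_{2\nu}\le R'$.

The function $\sigma$ is non-decreasing and grows by at most the factor $C_2$ between $r_0$ and $R'$. Some $j$ with $\nu\le j<2\nu$ therefore has $\sigma(r_{j+1})\le(1+\delta)\sigma(r_j)$. Lemma 5 gives

$$
\mathcal L\ge c\,r_j\sigma_0^2>C_1r_0\sigma_0^2,
$$

which contradicts (20).

Hence no two neighbouring chains are occupied in any sector of lowest energy. The energy is then a sum of single-chain energies, each at least $E_0<0$. At most one chain of each triangle is occupied, so $E\ge\mathcal NE_0/3$. Equality requires exactly one occupied chain in every triangle, each with energy $E_0$. The only sets of chains that meet every triangle once are the three sublattices. This proves statement 1.

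## VI. Magnetization and width of the phase

### A. The magnetization curve

In a sublattice state one third of the chains carry reversed spins, with density $\rho$. This gives $m=\frac12-\frac13\rho$ and the stated Fourier component. For $L\to\infty$, $\rho$ is the function obtained by Yang and Yang [3].

Its leading term follows from (6). A minimizing particle number satisfies $K(n,L)\le k^2n$, so

$$
\rho=n/L\le k . \tag{21}
$$

For $L\to\infty$ and densities up to $k$, the two free-fermion bounds in (6) give the energy per site of the chain as

$$
\frac{\pi^2}3\rho^3-k^2\rho+O(k^4)=-\frac{2k^3}{3\pi}+\frac{\pi^2}3\Big(\rho-\frac k\pi\Big)^2\Big(\rho+\frac{2k}\pi\Big)+O(k^4).
$$

The minimum therefore has $\rho=k/\pi+O(k^{3/2})$, which proves statement 2.

Table I compares the result with two simpler limits. The coefficient of the square root falls by a factor of three as soon as $J'>0$, and does not otherwise depend on $J'$.

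**Table I.** Approach to saturation at zero temperature.

| Model | Saturation field | Leading term of $\frac12-m$ | Peak at $(\frac13\,\frac13\,0)$ |
|---|---|---|---|
| Ising limit [1] | $2J+6J'$ | jump of $\frac13$ | depends on the stacking |
| Isolated chains [3] | $2J(1+\epsilon)$ | $k/\pi$ | absent |
| Equation (1) | $2J(1+\epsilon)+6J'$ | $k/3\pi$ | amplitude $\rho/3$ |

### B. The lower edge

If $h_s-h>36h_0$, then $k>3u$ or $k^2>4$.

Suppose that $k>3u$. Add a particle of zero momentum to an empty chain of a sublattice state. This chain has three occupied neighbours, and (21) holds for any $k$ with $L\ge16/k$. The energy changes by at most $3uk-k^2<0$.

Suppose that $k^2>4$. Number the sublattices $j=0,1,2$, and place particles on sublattice $j$ in the layers $z\equiv j \pmod 3$. No two particles interact, so the mean energy is $(2-k^2)L$ for every three chains. The Hamiltonian of one chain is a sum of $L$ bond terms with eigenvalues

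$$
0,\qquad 2-k^2/2,\qquad -k^2/2,\qquad v+2-k^2 .
$$

All four exceed $2-k^2$, so $E_0>(2-k^2)L$. In both cases we have found a state of lower energy, which proves statement 3.

### C. Other arrangements of the chains

The proof of statement 1 uses the triangular lattice only through a family of sets of mutually neighbouring chains, with the following properties:

- Every chain lies in the same number of sets, and every neighbouring pair lies in at least one.
- For each ordered neighbouring pair, some set contains the first chain and not the second.
- Some selection of chains meets every set exactly once.

On any such lattice of uniform coordination, the occupied chains in the ground states are precisely these selections. The constant $c_0$ then depends on the coordination number, which also replaces the 6 in the fields above.

Square and honeycomb arrays have two such selections. For a kagome array they correspond to the dimer coverings of the honeycomb lattice. The second property fails for an isolated pair of chains, so there is no conflict with [7].

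## VII. Conclusions

For all positive $J$, $J'$ and $\epsilon$, the Hamiltonian of the Ising-like cobalt antiferromagnets is exactly soluble in its ground state over a range of fields below saturation. The frustration is relieved by confining all reversed spins to one sublattice of chains. Long-range order across the chains then coexists with exactly independent Bethe-ansatz states along them. The upper jump of the Ising treatment is rounded even at zero temperature, according to (2).

The width of the phase lies between $c_0h_0$ and $36h_0$. The neutron values for CsCoCl₃ listed in [1] are $J=1495$ GHz, $J'=30$ GHz and $\epsilon=0.12$, which give $h_0\approx5$ GHz. The constant $c_0$ produced by our proof is extremely small, so the theorem fixes the dependence of the width on the couplings but does not guarantee an observable width in this material. The signature of the phase would be a magnetic Bragg peak at $(\frac13\,\frac13\,0)$ with intensity proportional to $H_s-H$.

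The result is confined to zero temperature and to interchain exchange of pure Ising form. The numerical position of the lower edge, and the phases between it and the lower critical field, remain open.

## References

1. M. F. Collins and O. A. Petrenko, *Triangular antiferromagnets*, Can. J. Phys. **75**, 605 (1997).
2. H. Hori *et al.*, J. Phys. Colloques **49**, C8-1455 (1988).
3. C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 and 327 (1966); **151**, 258 (1966).
4. H. Shiba, Y. Ueda, K. Okunishi, S. Kimura and K. Kindo, J. Phys. Soc. Jpn. **72**, 2326 (2003).
5. V. J. Emery, E. Fradkin, S. A. Kivelson and T. C. Lubensky, Phys. Rev. Lett. **85**, 2160 (2000).
6. C. Kollath, J. S. Meyer and T. Giamarchi, Phys. Rev. Lett. **100**, 130403 (2008); arXiv:0711.0889.
7. S. Takayoshi, M. Sato and S. Furukawa, Phys. Rev. A **81**, 053606 (2010); arXiv:0911.3157.
8. J. Schulenburg, A. Honecker, J. Schnack, J. Richter and H.-J. Schmidt, Phys. Rev. Lett. **88**, 167207 (2002).
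9. J. Agerskov, R. Reuvers and J. P. Solovej, arXiv:2203.17183 and arXiv:2509.00536.
10. D. Halikias, B. Klartag and B. A. Slomka, *Discrete variants of Brunn–Minkowski type inequalities*, arXiv:1911.04392.
11. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.
12. P. W. Anderson, Phys. Rev. **83**, 1260 (1951).
13. E. A. Carlen, J. Funct. Anal. **101**, 194 (1991).
14. M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).
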